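\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bN}{\mathbb N}
\newcommand{\bT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\kW}{\mathfrak W}
\newcommand{\be}{\mathbf e}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Hen}{Hen}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\conv}{conv}
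\renewcommand{\Re}{\operatorname{Re}}
\setlist[enumerate]{font=\normalfont}

\title[Interpolation and duality without regularity]{Interpolation and duality in algebras of multipliers without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A(\cH)$ be the norm closure of the polynomials in the multiplier algebra of a reproducing kernel Hilbert space $\cH$ on the ball. For kernels $\sum a_n\langle z,w\rangle^n$ in finitely many variables with $a_n/a_{n+1}\to1$, Davidson and Hartz proved that $A(\cH)^*$ is the $\ell^1$-sum of the Henkin functionals and the totally singular measures. We give a necessary and sufficient condition for this to hold on an arbitrary space, in finite or infinite dimension. For unitarily invariant kernels, the answer does not depend on the dimension. It is positive for all complete Pick kernels of this type. It is also positive if $\limsup a_n/a_{n+1}\le1$ outside a scattered set of indices, and no other exceptional set can be allowed. An explicit kernel shows that in general the Henkin functionals are not even an $L$-summand. Whenever the decomposition holds, we obtain peak interpolation, as well as Pick and peak interpolation with no loss in norm for strictly solvable data.
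\end{abstract}

\maketitle

\section{Introduction}

By the Rudin--Carleson theorem, a continuous function on a compact Lebesgue null subset of the circle extends to a function of the same norm in the disc algebra. Behind this lies a description of the dual of the disc algebra: it is the $\ell^1$-sum of the predual of $H^\infty$ and the space of singular measures. The corresponding theory for the ball algebra is presented in \cite[Chapters 9 and 10]{Rudin}, and Clou\^atre and Davidson \cite{CD} developed it for multipliers of the Drury--Arveson space $H^2_d$, $d<\infty$.

Davidson and Hartz \cite{DH} unified these results. They consider spaces $\cH$ on the unit ball $\bB_d$, $d<\infty$, with reproducing kernel
\begin{equation}\label{eq:kernel}
K(z,w)=\sum_{n=0}^\infty a_n\langle z,w\rangle^n,\qquad a_0=1,\quad a_n>0,
\end{equation}
that are \emph{regular}, meaning that $a_n/a_{n+1}\to1$. For the closure $A(\cH)$ of the polynomials in $\Mult(\cH)$, they prove that
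\begin{equation}\label{eq:DH}
A(\cH)^*=\Mult(\cH)_*\oplus_1\TS(\cH),
\end{equation}
where $\TS(\cH)$ is the space of totally singular measures. From this they derive sharp interpolation theorems. Blecher and Clou\^atre \cite{BC} reproved the peak interpolation results and added control functions. Chalmoukis and Hartz \cite{ChH} described the relevant measures by potential theory in the complete Pick case. These results also assume regularity and $d<\infty$. In \cite{DH}, the two assumptions ensure that the multipliers generate a commutative $C^*$-algebra modulo the compact operators, and the proof of \eqref{eq:DH} rests on this. Our aim is to find out exactly when \eqref{eq:DH} holds.

Let $1\le d\le\infty$, where $\bB_\infty$ is the open unit ball of $\ell^2$. The closed ball $\ol{\bB_d}$ carries the weak topology, and a polynomial involves only finitely many variables. By a \emph{space on $\bB_d$} we mean a reproducing kernel Hilbert space of holomorphic functions on $\bB_d$ that contains the constants and has the coordinate functions as multipliers. We call it \emph{unitarily invariant} if its kernel has the form \eqref{eq:kernel} and $\sum a_nt^n$ has radius of convergence $1$. For such kernels, the coordinate functions are multipliers precisely when $\sup_n a_n/a_{n+1}<\infty$.

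\begin{defn}
Let $\cH$ be a space on $\bB_d$.
\begin{enumerate}
\item A \emph{null sequence} is a bounded sequence in $A(\cH)$ that tends to zero pointwise on $\bB_d$. A functional in $A(\cH)^*$ is \emph{Henkin} if it tends to zero along every null sequence. These functionals form the space $\Hen(\cH)$.
\item A measure $\mu$ on $\ol{\bB_d}$ is \emph{Henkin} if $\rho_\mu(f)=\int f\,d\mu$ is a Henkin functional. It is \emph{totally singular}, written $\mu\in\TS(\cH)$, if it is singular to all Henkin measures. A Borel set $E\subset\partial\bB_d$ is \emph{totally null} if $|\mu|(E)=0$ for all Henkin measures $\mu$.
\item $\cH$ has the \emph{duality property} if the map
\begin{equation}\label{eq:natural}
\Hen(\cH)\oplus_1\TS(\cH)\to A(\cH)^*,\qquad(\varphi,\nu)\mapsto\varphi+\rho_\nu,
\end{equation}
is a completely isometric isomorphism.
\end{enumerate}
\end{defn}

Totally singular measures are concentrated on the sphere, and $\Hen(\cH)=\Mult(\cH)_*$ if $\cH$ is unitarily invariant. For those spaces, the duality property is therefore the conclusion of \cite[Theorem 3.2]{DH}. Our first result needs no assumption on the kernel.

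\begin{thm}\label{thm:criterion_intro}
A space $\cH$ on $\bB_d$ has the duality property if and only if every null sequence $(f_n)$ satisfies
\begin{equation}\label{eq:criterion}
\inf\big\{\|g\|_{\Mult(\cH)}:g\in\conv\{f_1,f_2,\ldots\}\big\}\le\sup_n\|f_n\|_\infty.
\end{equation}
\end{thm}

A more detailed version is Theorem \ref{thm:criterion}. It applies, for instance, to all of Richter's harmonically weighted Dirichlet spaces $D(\mu)$.

For unitarily invariant $\cH$, let $\cH_1$ be the space on the disc with the same coefficients $(a_n)$. For $\ep>0$, put
\[
\Lambda_\ep=\{n\ge0:a_n/a_{n+1}>1+\ep\},
\]
and let $P_\ep$ be the projection of $\cH_1$ onto the closed span of $\{z^n:n\in\Lambda_\ep\}$. In a regular space each $P_\ep$ has finite rank. The following theorem identifies the exact substitute for regularity.

\begin{thm}\label{thm:exact}
Let $\cH$ be a unitarily invariant space on $\bB_d$, $1\le d\le\infty$. The following are equivalent:
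\begin{enumerate}[label=(\roman*)]
\item $\cH$ has the duality property.
\item $\cH_1$ has the duality property.
\item For every $\ep>0$ and every null sequence $(f_n)$ in $A(\cH_1)$, the operators $M_{f_n}P_\ep$ tend to zero in the weak topology of the Banach space $B(\cH_1)$.
\end{enumerate}
\end{thm}

Condition (iii) can often be checked by looking at the coefficients. A sequence $(n_j)$ of positive integers generates the \emph{cubes}
\[
C_k=\Big\{\sum_{j\in I}n_j:I\subset\{1,\ldots,k\}\Big\}.
\]
A set $\Lambda\subset\bN_0$ is \emph{scattered} if there is no sequence $(n_j)$ such that $\Lambda$ contains a translate of every $C_k$. We take this notion from Banakh, Protasov and Slobodianiuk \cite[Theorem 1]{BPS}. Finite sets and sets whose gaps tend to infinity, such as the squares, are scattered. Sets of positive density are not.

\begin{thm}\label{thm:explicit}
A unitarily invariant space $\cH$ on $\bB_d$, $1\le d\le\infty$, has the duality property in each of the following cases:
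\begin{enumerate}[label=(\alph*)]
\item every $\Lambda_\ep$ is scattered; in particular, if
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty,\ n\notin\Lambda}a_n/a_{n+1}\le1
\end{equation}
for some scattered set $\Lambda$;
\item $\cH$ is a complete Pick space.
\end{enumerate}
\end{thm}

Part (a) contains the theorem of Davidson and Hartz, and both parts cover $H^2_\infty$. Theorems \ref{thm:exact} and \ref{thm:explicit} are proved in Section \ref{S:invariant}. In Section \ref{S:interpolation}, we show that the interpolation theorems of \cite{DH} hold in every space with the duality property. For strictly solvable Pick data, we also remove the $\ep$ from \cite[Theorem 1.5]{DH}, which goes back to Izzo \cite{Izzo} for uniform algebras.

\begin{thm}\label{thm:pick_peak}
Let $\cH$ be a space on $\bB_d$ with the duality property. Let $E\subset\partial\bB_d$ be compact and totally null, and let $Z\subset\bB_d$ be finite. Suppose that $h\in M_n(C(E))$ and $g\in M_n(A(\cH))$ satisfy $\|h\|_\infty\le1$ and $\|g\|_{M_n(\Mult(\cH))}<1$. Then there is $f\in M_n(A(\cH))$ such that
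\begin{enumerate}
\item $f|_E=h$ and $f|_Z=g|_Z$,
\item $\|f\|_{M_n(\Mult(\cH))}\le1$, and
\item $\|f(z)\|<1$ for all $z\in\ol{\bB_d}\setminus E$.
\end{enumerate}
\end{thm}

Call a compact set $E\subset\partial\bB_d$ a \emph{peak set} if some $f\in A(\cH)$ of multiplier norm $1$ satisfies $f=1$ on $E$ and $|f|<1$ on $\ol{\bB_d}\setminus E$. In Section \ref{S:failure}, we prove that Theorem \ref{thm:explicit}(a) has a converse for all unitarily invariant renormings of the Drury--Arveson, Hardy and Bergman spaces.

\begin{thm}\label{thm:renorming}
Let $\cH$ be unitarily invariant, and suppose that $c^{-1}\tilde a_n\le a_n\le c\tilde a_n$ for a constant $c$ and a non-decreasing sequence with $\tilde a_n/\tilde a_{n+1}\to1$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\cH$ has the duality property.
\item Every non-empty compact totally null set is a peak set.
\item Every $\Lambda_\ep$ is scattered.
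\end{enumerate}
\end{thm}

As a consequence, \eqref{eq:limsup} implies the duality property for all kernels \emph{if and only if} $\Lambda$ is scattered. For general kernels, scatteredness of the sets $\Lambda_\ep$ is not necessary (Remark \ref{rem:not_necessary}), and we do not reduce Theorem \ref{thm:exact}(iii) to a combinatorial condition.

One might still hope that \eqref{eq:DH} holds for all unitarily invariant spaces once $\TS(\cH)$ is replaced by some other space, or once isometry is given up. Our last result rules out both possibilities.

\begin{thm}\label{thm:counter}
Let $0<\theta<1$, and let $\cH$ be the unitarily invariant space on $\bB_d$ with kernel
\[
K(z,w)=\prod_{k=0}^\infty\big(1+\theta\langle z,w\rangle^{2^k}\big).
\]
Then $\Mult(\cH)_*$ is not an $L$-summand of $A(\cH)^*$. Moreover, there is a functional on $A(\cH)$ that is not the sum of a Henkin functional and a measure.
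\end{thm}

In the terminology of Clou\^atre and Hartz \cite{ClH22}, this algebra has no Lebesgue decomposition. We follow their paper and \cite{BC} in working with projections in the second dual. A different decomposition, for the dual of the full multiplier algebra of a complete Pick space, is due to Kennedy and Yang \cite{KY}.

\section{Preliminaries}

\subsection{Second duals}

Let $\cH$ be a space on $\bB_d$. We write $A=A(\cH)$, denote the multiplier norm by $\|\cdot\|$, and identify $f$ with $M_f$. The set $X=\ol{\bB_d}$ is compact and metrizable. Since $\|f\|_\infty\le\|f\|$, we have $A\subset C(X)$. We write $\delta_z$ for evaluation at $z$ and $\be_i$ for the standard basis vectors.

Fix a norm dense sequence $(x_k)$ in $\bB_d$. By the Cauchy estimates, if a uniformly bounded sequence of holomorphic functions tends to zero at every $x_k$, then the functions and their derivatives tend to zero pointwise on $\bB_d$. A null sequence tends to zero weakly in $\cH$ and weak-$*$ in $B(\cH)$.

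We use the following standard facts; see \cite[Section 2.5, Theorem 4.8.5 and Appendix A.5]{BL}. The second dual $A^{**}$ is a commutative weak-$*$ closed subalgebra of the von Neumann algebra $B(\cH)^{**}$. If $q\in A^{**}$ is a projection, then $A^{**}=qA^{**}\oplus_\infty(1-q)A^{**}$ completely isometrically, and every $M$-summand of $A^{**}$ has the form $qA^{**}$. Contractive idempotents are projections, and contractive homomorphisms between $C^*$-algebras are $*$-homomorphisms. All dual spaces carry their dual operator space structure.

Let $\kW=C(X)^{**}$, a commutative von Neumann algebra with predual $M(X)$. The inclusion $A\subset C(X)$ induces a weak-$*$ continuous contractive homomorphism
\[
j:A^{**}\to\kW.
\]

\begin{lem}\label{lem:convex}
Let $C$ be a convex subset of a Banach space $Y$, and let $y^{**}$ belong to its weak-$*$ closure in $Y^{**}$. Then $\inf_{y\in C}\|y\|\le\|y^{**}\|$.
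\end{lem}

\begin{proof}
If the infimum $s$ is positive, then the Hahn--Banach theorem gives $\varphi\in Y^*$ of norm $1$ with $\Re\varphi\ge s$ on $C$. Hence $\Re y^{**}(\varphi)\ge s$.
\end{proof}

\subsection{Henkin functionals}

Our main object is the weak-$*$ closed ideal
\[
J=\{F\in A^{**}:F(\delta_z)=0\text{ for all }z\in\bB_d\}.
\]
It contains every weak-$*$ cluster point of a null sequence.

\begin{lem}\label{lem:J}
For $F\in J$ and $\varphi\in A^*$, there is a null sequence $(f_n)$ with $\varphi(f_n)\to F(\varphi)$ and $\|f_n\|_\infty\le\|j(F)\|+1/n$. Moreover, $\Hen(\cH)$ is the closed span of $\{\delta_z:z\in\bB_d\}$, and $\Hen(\cH)^\perp=J$.
\end{lem}

\begin{proof}
By Goldstine's theorem, $F$ lies in the weak-$*$ closure of the convex set of all $f\in A$ with
\[
\|f\|\le\|F\|,\qquad|\varphi(f)-F(\varphi)|<1/n,\qquad|f(x_k)|<1/n\quad(k\le n).
\]
So $j(F)$ lies in the weak-$*$ closure of the same set in $\kW$. Lemma \ref{lem:convex}, applied in $C(X)$, yields $f_n$. It follows that $J$ annihilates $\Hen(\cH)$. Since $\Hen(\cH)$ is closed and contains each $\delta_z$, $z\in\bB_d$, the remaining assertions follow from the Hahn--Banach theorem.
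\end{proof}

The same proof works for the closure $A_u$ of the polynomials in $C(X)$ in place of $A$. For $d<\infty$, the next lemma is contained in \cite[Lemma 3.1]{BHM} and \cite[Lemma 2.3]{DH}.

\begin{lem}\label{lem:predual}
If $\cH$ is unitarily invariant, then the unit ball of $M_n(A)$ is weak-$*$ dense in that of $M_n(\Mult(\cH))$, and restriction identifies $\Mult(\cH)_*$ completely isometrically with $\Hen(\cH)$.
\end{lem}

\begin{proof}
The unit ball of $M_n(\Mult(\cH))$ is convex and invariant under composition with unitaries. It is closed under pointwise convergence, which on this ball is weak-$*$ convergence. Let $f$ belong to it. Averaging $f(z_1,\ldots,z_m,\lambda z_{m+1},\lambda z_{m+2},\ldots)$ over $\lambda\in\bT$ shows that $f(z_1,\ldots,z_m,0,\ldots)$ belongs to it as well. So do the Fej\'er means of the latter function, which are polynomials. This proves density, so the restriction map is completely isometric. The point evaluations span a dense subspace of $\Mult(\cH)_*$, so the range is $\Hen(\cH)$ by Lemma \ref{lem:J}.
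\end{proof}

\subsection{Henkin measures, totally singular measures and totally null sets}

For unitarily invariant spaces with $d<\infty$, Henkin measures are known to form a band \cite[Theorem 5.4]{CD}, \cite[Lemma 3.3]{BHM}. Those proofs rely on Henkin's theorem for the ball algebra \cite[Theorem 9.3.1]{Rudin}. We prove a version that is valid for every space and every $d$. The first step adapts the classical use of tangential derivatives.

\begin{prop}\label{prop:band}
The weak-$*$ closure of $j(J)$ is equal to $q_s\kW$ for a projection $q_s\in\kW$.
\end{prop}

\begin{proof}
Regard $A_u^{**}$ as the weak-$*$ closure of the polynomials in $\kW$, and let $\cI$ consist of those $G\in A_u^{**}$ with $G(\delta_z)=0$ for all $z\in\bB_d$. We first show that $\cI$ is an ideal of $\kW$.

For a polynomial $f$, define the polynomial $L_if(z)=\int_0^1(\partial_if)(tz)\,dt$. If $\zeta\in\partial\bB_d$, then $\tau=\be_i-\ol{\zeta_i}\zeta$ is orthogonal to $\zeta$, has norm at most $1$, and
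\[
L_if(\zeta)-\ol{\zeta_i}f(\zeta)=-\ol{\zeta_i}f(0)+\int_0^1(\partial_\tau f)(t\zeta)\,dt.
\]
The Cauchy estimate gives $|(\partial_\tau f)(t\zeta)|\le(1-t^2)^{-1/2}\|f\|_\infty$. By the maximum principle, $\|L_if\|_\infty\le(2+\pi/2)\|f\|_\infty$. Suppose that $(f_n)$ is a uniformly bounded sequence of polynomials that tends to zero pointwise on $\bB_d$. By dominated convergence, $L_if_n-\ol{z_i}f_n$ tends to zero at each point of the sphere, and also at each point of the open ball. It is uniformly bounded, so it tends to zero weakly in $C(X)$.

Now let $G\in\cI$, and let $\mu\in M(X)$ annihilate $A_u$. By Lemma \ref{lem:J} for $A_u$, we may choose $(f_n)$ as above so that
\[
(\ol{z_i}G)(\mu)=\lim_n\int\ol{z_i}f_n\,d\mu=\lim_n\int(\ol{z_i}f_n-L_if_n)\,d\mu=0.
\]
Thus $\ol{z_i}G\in A_u^{**}$, and hence $\ol{z_i}G\in\cI$. So the weak-$*$ closed subspace $\cI$ is invariant under all $z_i$ and $\ol{z_i}$. By the Stone--Weierstrass theorem it is an ideal of $\kW$, say $\cI=q_0\kW$.

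The weak-$*$ closure $N$ of $j(J)$ is contained in $\cI$. It is invariant under the polynomials, hence under $A_u^{**}\supset q_0\kW$. Therefore $\kW N=\kW q_0N\subset N$, so $N$ is a weak-$*$ closed ideal of $\kW$.
\end{proof}

By Lemma \ref{lem:J}, a measure $\mu$ is Henkin if and only if $q_s\mu=0$. So the Henkin measures and $\TS(\cH)=q_sM(X)$ are complementary bands, and $\TS(\cH)^*$ is the von Neumann algebra $\kW_s=q_s\kW$. A Borel set $E\subset\partial\bB_d$ is totally null if and only if it carries no non-zero positive Henkin measure, that is, if and only if $\chi_E\le q_s$. Measures on the open ball are Henkin by dominated convergence, so $q_s\le\chi_{\partial\bB_d}$.

\section{The dual space of \texorpdfstring{$A(\cH)$}{A(H)}}

The following result contains Theorem \ref{thm:criterion_intro}.

\begin{thm}\label{thm:criterion}
For a space $\cH$ on $\bB_d$, the following are equivalent:
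\begin{enumerate}[label=(\roman*)]
\item $\cH$ has the duality property.
\item The map \eqref{eq:natural} is an isometric isomorphism.
\item $\limsup_n|\varphi(f_n)|\le\|\varphi\|\sup_n\|f_n\|_\infty$ for every $\varphi\in A^*$ and every null sequence $(f_n)$.
\item Every null sequence satisfies \eqref{eq:criterion}.
\item $j$ is isometric on $J$.
\end{enumerate}
In this case $J=qA^{**}$ for a projection $q$, the map $j$ is a $*$-isomorphism of $J$ onto $\kW_s$, and $A^{**}\cong\Hen(\cH)^*\oplus_\infty\kW_s$ completely isometrically.
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii) is trivial. For (ii) $\Rightarrow$ (iii), write $\varphi$ as the sum of a Henkin functional and a measure of norm at most $\|\varphi\|$.

(iii) $\Leftrightarrow$ (iv) Let $s=\sup_n\|f_n\|_\infty$. If all convex combinations of the $f_n$ have norm at least $s'>s$, then some $\varphi$ of norm $1$ satisfies $\Re\varphi(f_n)\ge s'$ for all $n$. Conversely, suppose that $\|\varphi\|=1$ and $|\varphi(f_n)|\ge s'>s$ for infinitely many $n$. Multiplying these $f_n$ by unimodular scalars gives a null sequence that violates \eqref{eq:criterion}.

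(iii) $\Rightarrow$ (v) Apply (iii) to the tails of the sequence in Lemma \ref{lem:J}. This gives $|F(\varphi)|\le\|\varphi\|\,\|j(F)\|$ for all $F\in J$ and $\varphi\in A^*$.

(v) $\Rightarrow$ (i) By the Krein--Smulian theorem, $j(J)$ is weak-$*$ closed, so it equals $\kW_s$ by Proposition \ref{prop:band}. The inverse $\kW_s\to J\subset B(\cH)^{**}$ is an isometric homomorphism, hence a completely isometric $*$-homomorphism. The image $q$ of $q_s$ is a projection and is the identity of the ideal $J$, so $J=qA^{**}$. The adjoint of \eqref{eq:natural} is
\[
A^{**}\to(A^{**}/J)\oplus_\infty\kW_s,\qquad F\mapsto\big((1-q)F+J,\ j(qF)\big).
\]
Since $A^{**}=(1-q)A^{**}\oplus_\infty J$, this is a surjective complete isometry. Hence so is \eqref{eq:natural}.
\end{proof}

On the disc, we will verify (v) as follows.

\begin{lem}\label{lem:contraction}
Let $\cH$ be a space on $\bD$ and let $T=M_z$. Suppose that a projection $p\in B(\cH)^{**}$ commutes with $T$, that $\|Tp\|\le1$, and that $Fp=F$ for all $F\in J$. Then $\cH$ has the duality property.
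\end{lem}

\begin{proof}
Let $\omega\in B(\cH)^*$ have norm $1$, and put $\varphi(f)=(fp)(\omega)$ for $f\in A$. By von Neumann's inequality, $|\varphi(f)|\le\|f\|_\infty$. For $F\in J$, Lemma \ref{lem:J} now gives $|F(\omega)|=|F(\varphi)|\le\|j(F)\|$.
\end{proof}

We record two classes of spaces for which no symmetry is needed. An operator $T$ is \emph{concave} if $T^{*2}T^2-2T^*T+1\le0$. On the spaces $D(\mu)$, the operator $M_z$ satisfies this with equality \cite{Richter91}.

\begin{cor}\label{cor:general}
A space $\cH$ on $\bB_d$ has the duality property if
\begin{enumerate}[label=(\alph*)]
\item the essential norm of $M_f$ is at most $\|f\|_\infty$ for all polynomials $f$, or
\item $d=1$ and $M_z$ is concave.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Extend $\varphi\in A^*$ to $B(\cH)$ with the same norm. The extension is the sum of a weak-$*$ continuous functional and a functional of norm at most $\|\varphi\|$ that annihilates the compact operators. This gives Theorem \ref{thm:criterion}(iii).

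(b) Represent $B(\cH)^{**}$ as a von Neumann algebra on a Hilbert space $\cK$, and let $T=M_z$. For $\xi\in\cK$, the sequence $\|T^n\xi\|^2$ is concave and non-negative, hence non-decreasing. Thus $T^*T\ge1$. Consequently $Bf=(f-f(0))/z$ satisfies $\|Bf\|\le2\|f\|$ for polynomials, and $B$ is bounded on $A$. It maps null sequences to null sequences, so $B^{**}J\subset J$. Since $F=TB^{**}F$ for $F\in J$, the range of every $F\in J$ lies in the closed subspace $L=\bigcap_nT^n\cK$.

We now use an argument from the Wold decomposition of concave operators \cite{Richter88,Shimorin}. The operator $T|_L$ is invertible. For $\xi\in L$, the two-sided sequence $\|(T|_L)^n\xi\|^2$, $n\in\mathbb Z$, is concave and non-negative, hence constant. So $T|_L$ is unitary. Since $T^*T\ge1$, it follows that $T^*T\xi=\xi$ on $L$, so $T^*L=L$. The projection onto $L$ therefore commutes with $T$, hence with $A^{**}$, and Lemma \ref{lem:contraction} applies.
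\end{proof}

\section{Unitarily invariant spaces}\label{S:invariant}

In this section $\cH$ is unitarily invariant, $A_1=A(\cH_1)$, and $T=M_z$ on $\cH_1$. The functions $v_n=\sqrt{a_n}\,z^n$ form an orthonormal basis of $\cH_1$, and
\begin{equation}\label{eq:shift}
T^kv_n=(a_n/a_{n+k})^{1/2}v_{n+k}.
\end{equation}

\subsection{Reduction to the disc}

Let $S=(S_i)$ be the tuple of coordinate multipliers on $H^2_d$, and let $Q_N$ be the projection onto the part of $H^2_d$ of degree at least $N$. We recall some facts from \cite{Arveson}, whose proofs do not depend on $d$. The tuple $S$ is a row contraction. A homogeneous polynomial $f$ satisfies $\|f(S)\|\le\|f\|_{H^2_d}$. On homogeneous functions of degree $n\ge1$ we have $S_i^*=\frac1n\partial_i$, whence
\begin{equation}\label{eq:commutator}
S_i^*S_k-S_kS_i^*=\tfrac1{n+1}(\delta_{ik}-S_kS_i^*)\quad\text{in degree }n.
\end{equation}

Define an isometry $V:\cH\to H^2_d\otimes\cH_1$ by $Vf=f\otimes z^n$ for $f$ homogeneous of degree $n$. Then $VM_f=f(S\otimes T)V$ for all polynomials $f$, where $S\otimes T=(S_i\otimes T)_i$. For $\zeta\in X$, let $f_\zeta(\lambda)=f(\lambda\zeta)$ denote the slice function.

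\begin{lem}\label{lem:slice}
For each $\zeta\in X$, the map $f\mapsto f_\zeta$ is a contraction from $A$ to $A_1$. The map $g\mapsto g(z_1)$ is an isometry from $A_1$ into $A$.
\end{lem}

\begin{proof}
If $\|\zeta\|=1$, then the restriction of $K$ to the disc $\bD\zeta$ is the kernel of $\cH_1$, so $\|f_\zeta\|\le\|f\|$. The maximum principle extends this to all $\zeta\in X$. For a polynomial $g$, a unitary dilation of $S_1$ shows that
\[
\|g(z_1)\|\le\|g(S_1\otimes T)\|\le\max_{|\lambda|=1}\|g(\lambda T)\|=\|g\|.
\]
The reverse inequality is the case $\zeta=\be_1$ of the first assertion.
\end{proof}

\begin{prop}\label{prop:dimension}
$\cH$ has the duality property if and only if $\cH_1$ has it.
\end{prop}

\begin{proof}
By Lemma \ref{lem:slice}, condition \eqref{eq:criterion} passes from $\cH$ to $\cH_1$. Conversely, suppose that $\cH_1$ has the duality property, and let $\varphi\in A^*$ have norm $1$. Let $\Phi$ be a norm preserving extension to $B(\cH)$, and represent the functional $Y\mapsto\Phi(V^*YV)$ as a coefficient of a unital $*$-representation $\pi$ of $B(H^2_d\otimes\cH_1)$. We obtain vectors $\xi,\eta$ of norm at most $1$ such that
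\[
\varphi(f)=\langle\pi(f(S\otimes T))\xi,\eta\rangle
\]
for all polynomials $f$. We may replace $\xi$ by $\pi(VV^*)\xi$, and then $\|\pi(f(S\otimes T))\xi\|\le\|f\|$. Let $Q$ be the strong limit of the decreasing projections $\pi(Q_N\otimes1)$. Write $\varphi=\varphi'+\varphi''$, where $\eta$ is replaced by $(1-Q)\eta$ in $\varphi'$ and by $Q\eta$ in $\varphi''$.

The functional $\varphi'$ is the limit in $A^*$ of the functionals
\[
\varphi_N(f)=\big\langle\pi\big(((1-Q_N)\otimes1)f(S\otimes T)\big)\xi,\eta\big\rangle.
\]
Only the homogeneous parts $f_k$ of $f$ with $k<N$ contribute to $\varphi_N(f)$, and $\|f_k(S\otimes T)\|\le\|f_k\|_{H^2_d}\|T\|^k$. So $\varphi_N$ is bounded for the norm of $\cH$, and is therefore Henkin. Hence $\varphi'$ is Henkin.

Since $S_iQ_N=Q_{N+1}S_i$, the range of $Q$ reduces each $\pi(S_i\otimes1)$. It also reduces $\pi(1\otimes B(\cH_1))$. By \eqref{eq:commutator}, the restrictions of the $\pi(S_i\otimes1)$ to this range are commuting normal operators. Their joint spectrum lies in $X$, and they commute with $\pi(1\otimes B(\cH_1))$. We thus obtain a representation of $C(X)\otimes B(\cH_1)=C(X,B(\cH_1))$, which shows that
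\[
|\varphi''(f)|\le\max_{\zeta\in X}\|f(\zeta T)\|=\max_{\zeta\in X}\|f_\zeta\|_{A_1}.
\]
Let $\Omega$ be the unit ball of $A_1^*$ with the weak-$*$ topology. By the Hahn--Banach and Riesz theorems, there is a measure $\sigma$ of norm at most $1$ on $X\times\Omega$ with
\[
\varphi''(f)=\int\psi(f_\zeta)\,d\sigma(\zeta,\psi)\qquad(f\in A).
\]
If $(f_n)$ is a null sequence in $A$, then for each $\zeta$ the slices form a null sequence in $A_1$. Fatou's lemma and Theorem \ref{thm:criterion}(iii) for $\cH_1$ give
\[
\limsup_n|\varphi(f_n)|\le\int\limsup_n|\psi((f_n)_\zeta)|\,d|\sigma|\le\sup_n\|f_n\|_\infty.
\]
So $\cH$ satisfies Theorem \ref{thm:criterion}(iii).
\end{proof}

\subsection{Weighted shifts}

For the rest of this section, $J$ denotes the ideal in $A_1^{**}$, and $B(\cH_1)^{**}$ acts as a von Neumann algebra on a Hilbert space $\cK$. Let $\cD\subset B(\cH_1)^{**}$ be the weak-$*$ closure of the algebra of diagonal operators. This is a commutative von Neumann algebra with $T\cD T^*\subset\cD$ and $T^*\cD T\subset\cD$. The map $\operatorname{diag}(d_n)\mapsto\operatorname{diag}(d_{n+1})$ extends to a normal $*$-endomorphism $\alpha$ of $\cD$, and
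\[
DT=T\alpha(D)\qquad(D\in\cD).
\]

Let $1-p$ be the supremum of all projections $r\in\cD$ with $Jr=0$. Then $Fp=F$ for $F\in J$. By considering range projections, we see that
\begin{equation}\label{eq:support}
JD=0\iff pD=0\qquad(D\in\cD).
\end{equation}
Part (a) of the next lemma is an analogue of the Poincar\'e recurrence theorem.

\begin{lem}\label{lem:recurrence}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $r\in\cD$ is a non-zero projection with $r\le p$, then $rT^nr\ne0$ for some $n\ge1$.
\item The projection $p$ commutes with $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $rT^nr=0$ for all $n\ge1$. Since $T^{*n}T^n\in\cD$, we have $rT^{*n}T^mr=T^{*n}T^n\,rT^{m-n}r=0$ for $m>n\ge0$. So the subspaces $L_n=\ol{T^nr\cK}$ are mutually orthogonal. For $\xi\in r\cK$ and $\eta\in L_n$, the functional
\[
f\mapsto\langle f(T)\xi,\eta\rangle=\widehat f(n)\langle T^n\xi,\eta\rangle
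\]
is Henkin. If $F\in J$, then $F\xi$ is therefore orthogonal to every $L_n$. But $F\xi\in\bigoplus_nL_n$, because $F$ is a weak-$*$ limit of polynomials in $T$. Thus $Jr=0$, and $r=pr=0$ by \eqref{eq:support}.

(b) For $F\in J$ we have $FT(1-p)=TF(1-p)=0$. Applying \eqref{eq:support} to $D=T(1-p)T^*$ gives $pT(1-p)=0$. Hence $pT^n(1-p)=0$ for all $n\ge0$. The projection $r=p\,\alpha(1-p)$ satisfies $r\le p$ and $Tr=(1-p)Tp$. So for $n\ge1$,
\[
rT^nr=r\,pT^{n-1}(1-p)\,Tp=0.
\]
By (a), $r=0$, and so $(1-p)Tp=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Conditions (i) and (ii) are equivalent by Proposition \ref{prop:dimension}. Condition (iii) says that $f\mapsto\omega(M_fP_\ep)$ is Henkin for all $\omega\in B(\cH_1)^*$ and $\ep>0$. By Lemma \ref{lem:J} and \eqref{eq:support}, it is therefore equivalent to
\begin{equation}\label{eq:pP}
pP_\ep=0\qquad\text{for all }\ep>0.
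\end{equation}
Note that $T^*T=\operatorname{diag}(a_n/a_{n+1})$. If \eqref{eq:pP} holds, then $pT^*T\le1+\ep$ for all $\ep$, so $\|Tp\|\le1$. Lemmas \ref{lem:recurrence}(b) and \ref{lem:contraction} give (ii).

Conversely, assume (ii), and let $q$ be as in Theorem \ref{thm:criterion}. It commutes with $T$, hence with $T^*$. The $*$-isomorphism $j|_J$ sends $Tq$ to $zq_s$, and $|z|^2q_s=q_s$. Thus $q(T^*T-1)=0$. Since $P_\ep=(T^*T-1)D$ for a bounded diagonal operator $D$, we obtain $JP_\ep=0$, which is \eqref{eq:pP}.
\end{proof}

\subsection{Scattered sets and complete Pick spaces}

Suppose that $\Lambda$ is not scattered, and let $(n_j)$ witness this. Replacing the $n_j$ by sums over suitable disjoint blocks, we may assume that
\begin{equation}\label{eq:lacunary}
n_j\text{ is even}\quad\text{and}\quad n_{j+1}>n_1+\cdots+n_j.
\end{equation}
Then $C_k$ has $2^k$ elements. Since $n_l+C_k\subset C_l$ for $l>k$, the set $\Lambda$ contains translates $m+C_k$ with $m$ arbitrarily large. In particular, changing a set by finitely many elements does not affect scatteredness, so \eqref{eq:limsup} with $\Lambda$ scattered implies that every $\Lambda_\ep$ is scattered.

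\begin{proof}[Proof of Theorem \ref{thm:explicit}(a)]
Fix $\ep>0$. For a finite set $C\subset\bN_0$, let $R_C$ be the diagonal projection onto the closed span of those $v_m$ with $m+C\subset\Lambda_\ep$. Then
\[
R_{\{0\}}=P_\ep,\qquad R_CR_{C'}=R_{C\cup C'},\qquad\alpha^n(R_C)=R_{C+n}.
\]
Suppose that $r=pR_C\ne0$. By Lemma \ref{lem:recurrence}(a), there is $n\ge1$ with $0\ne rT^nr=T^n\alpha^n(r)r$. Since $\alpha^n(r)r\le pR_{C\cup(C+n)}$, the latter projection is non-zero.

If $pP_\ep\ne0$, we can iterate this step, starting from $C=\{0\}$. We obtain a sequence $(n_j)$ whose cubes satisfy $R_{C_k}\ne0$ for all $k$. This means that $\Lambda_\ep$ is not scattered. So the hypothesis implies \eqref{eq:pP}.
\end{proof}

For part (b) we use the defect operator associated with $1/K$, which is familiar from the dilation theory of complete Pick spaces (see \cite{ClH18}), and an argument in the spirit of the Choquet--Deny theorem.

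\begin{proof}[Proof of Theorem \ref{thm:explicit}(b)]
The restriction $\cH_1$ is a complete Pick space. By \cite[Theorem 7.33]{AM}, this means that
\[
\sum_{n=0}^\infty a_nt^n=\frac1{1-b(t)},\qquad b(t)=\sum_{k=1}^\infty b_kt^k,\quad b_k\ge0.
\]
Thus $b_1=a_1>0$ and $a_n=\sum_{k=1}^nb_ka_{n-k}$ for $n\ge1$. By \eqref{eq:shift}, the partial sums of $\sum_kb_kT^kT^{*k}$ are bounded by $1$. Summing the series in $\cD$, we obtain
\[
\Delta=1-\sum_{k=1}^\infty b_kT^kT^{*k}\in\cD,\qquad\Delta\ge0.
\]
For $\eta\in\cK$, put $u_n=\|T^{*n}\eta\|^2$. Then $\|\Delta^{1/2}T^{*n}\eta\|^2=u_n-\sum_kb_ku_{n+k}$. In the sum of these expressions over $0\le n\le N$ with weights $a_n$, the coefficient of $u_m$ vanishes for $1\le m\le N$ and is non-positive for $m>N$. Hence
\[
\sum_{n=0}^\infty a_n\|\Delta^{1/2}T^{*n}\eta\|^2\le\|\eta\|^2.
\]
By the Cauchy--Schwarz inequality,
\[
|\langle f(T)\Delta^{1/2}\xi,\eta\rangle|\le\|f\|_{\cH_1}\|\xi\|\,\|\eta\|\qquad(\xi,\eta\in\cK).
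\]
These functionals are therefore Henkin. So $J\Delta^{1/2}=0$, and $p\Delta=0$.

Now let $\eta\in p\cK$. Since $p$ commutes with $T^*$, we have
\begin{equation}\label{eq:harmonic}
u_n=\sum_{k=1}^\infty b_ku_{n+k}\qquad(n\ge0).
\end{equation}
If $(u_n)$ is any non-negative solution of \eqref{eq:harmonic}, then so is $(u_n-b_1u_{n+1})$. Iterating, we see that $(b_1^nu_n)$ is completely monotone. By Hausdorff's moment theorem, $u_n=\int t^n\,d\nu(t)$ for a positive measure $\nu$ on $[0,1/b_1]$. By \eqref{eq:harmonic}, the measures $b\,d\nu$ and $d\nu$ have the same moments, so $b=1$ almost everywhere with respect to $\nu$.

If $b(t)=1$ for some $t>1$, then $\sum a_ns^n$ converges for $1<s<t$, contrary to our assumption on the radius of convergence. So $\nu$ is supported on $[0,1]$, and $u_1\le u_0$. Thus $\|Tp\|=\|T^*p\|\le1$. Lemma \ref{lem:contraction} and Proposition \ref{prop:dimension} finish the proof.
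\end{proof}

\begin{exa}
Complete Pick kernels need not be regular. Let $b(t)=\sum_{i\ge1}2^{-i}t^{N_i}$ with $1=N_1<N_2<\cdots$. The Taylor coefficients of $(1-\sum_{i\le k}2^{-i}t^{N_i})^{-1}$ are summable and agree with $a_n$ for $n<N_{k+1}$. So we can choose $N_{k+1}$ with $a_{N_{k+1}-1}\le4^{-k}$, whereas $a_{N_{k+1}}\ge2^{-k-1}$. Then $\liminf a_n/a_{n+1}=0$.
\end{exa}

\begin{rem}\label{rem:not_necessary}
Let $a_n=\frac13(2+(-1)^n)(n+1)^{-2}$. Then $\Lambda_1$ contains all even numbers, so it is not scattered. But $\cH_1$ consists of the functions with derivative in $H^2$. This is a Banach algebra, so $A_1=\cH_1$ with equivalent norms. Every functional on $A_1$ is then Henkin, and $\cH$ has the duality property.
\end{rem}

\section{Pick and peak interpolation}\label{S:interpolation}

In this section, $\cH$ is any space on $\bB_d$ with the duality property. The iteration in the following proof is a variant of the proof that $M$-ideals are proximinal, a fact used for peak interpolation in \cite{DH}.

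\begin{proof}[Proof of Theorem \ref{thm:pick_peak}]
We first arrange (1) and (2). In this step we allow $Z$ to be any finite set of points $z\in X$ for which $\delta_z$ is Henkin.

Since $\chi_E\le q_s$, Theorem \ref{thm:criterion} gives a projection $q_E\in J$ with $j(q_E)=\chi_E$, and $j$ maps $q_EA^{**}$ completely isometrically onto $\chi_E\kW=C(E)^{**}$. Consider
\[
\Theta:M_n(A)\to M_n(C(E))\oplus M_n^Z,\qquad f\mapsto(f|_E,f|_Z).
\]
Its second adjoint is $F\mapsto(j(q_EF),(F(\delta_z))_{z\in Z})$. The second component vanishes on $q_EM_n(A^{**})$, and polynomials take arbitrary values on $Z$. So $\Theta^{**}$ is surjective. Hence $\Theta$ is surjective, and $\ker\Theta^{**}=(\ker\Theta)^{\perp\perp}$. In particular, (1) has a solution.

Let $\rho=\|g\|<1$, and suppose that $f$ satisfies (1) and $\|f\|\le1+\ep$. Put
\[
t=\frac{\ep}{1+\ep-\rho},\qquad y=t(1-q_E)(g-f).
\]
Then $y\in\ker\Theta^{**}$ and $\|y\|\le t(1+\ep+\rho)\le2\ep/(1-\rho)$. Moreover,
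\[
f+y=q_Ef+(1-q_E)\big((1-t)f+tg\big).
\]
The first summand has norm $\|h\|_\infty\le1$, and the second has norm at most $(1-t)(1+\ep)+t\rho=1$. So $\|f+y\|\le1$. By Goldstine's theorem and Lemma \ref{lem:convex}, there is $y'\in\ker\Theta$ with
\[
\|y'\|\le\frac{2\ep}{1-\rho}\qquad\text{and}\qquad\|f+y'\|\le1+\frac\ep2.
\]
Repeating this step yields a Cauchy sequence whose limit satisfies (1) and (2).

To obtain (3), let $x\in X\setminus E$. If $\delta_x$ is Henkin, apply the first step with $Z\cup\{x\}$ in place of $Z$. Otherwise $\{x\}$ is totally null, and we apply it with $E\cup\{x\}$ in place of $E$, setting $h(x)=0$. In either case we obtain a solution $f_x$ of (1) and (2) with $\|f_x(x)\|<1$. Countably many of the open sets $\{z:\|f_x(z)\|<1\}$ cover $X\setminus E$. If $f_1,f_2,\ldots$ are the corresponding functions, then $f=\sum_k2^{-k}f_k$ satisfies (1), (2) and (3).
\end{proof}

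For finite $Z\subset\bB_d$, we give $A|_Z$ the quotient operator space structure. If $\cH$ is unitarily invariant, then Lemma \ref{lem:predual} and finite dimensionality show that $A|_Z=\Mult(\cH)|_Z$ completely isometrically.

\begin{cor}
Let $\cH$ be a unitarily invariant complete Pick space on $\bB_d$, $1\le d\le\infty$. Let $E\subset\partial\bB_d$ be compact and totally null, and let $h\in M_n(C(E))$ with $\|h\|_\infty\le1$. Let $w_1,\ldots,w_m\in\bB_d$ and $W_1,\ldots,W_m\in M_n$ be such that the matrix
\[
\big[K(w_i,w_k)(I-W_iW_k^*)\big]_{i,k=1}^m
\]
is positive definite. Then there is $f\in M_n(A(\cH))$ with $\|f\|\le1$, $f|_E=h$ and $f(w_i)=W_i$ for all $i$. If the matrix is only positive semidefinite, then the same holds with $\|f\|\le1+\ep$, for any $\ep>0$.
\end{cor}

\begin{proof}
In the first case, the Pick problem has a solution of norm less than $1$, which can be taken in $M_n(A)$ by the preceding remark. Apply Theorems \ref{thm:explicit}(b) and \ref{thm:pick_peak}. In the second case, divide the data by $1+\ep$.
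\end{proof}

We can now extend \cite[Theorem 1.8]{DH}. The implication (I) $\Rightarrow$ (TN) below is Varopoulos's argument \cite{Varopoulos}, in the operator form found by Davidson and Hartz.

\begin{thm}\label{thm:equivalence}
Let $\cH$ have the duality property, and let $E\subset\partial\bB_d$ be non-empty and compact. The following are equivalent:
\begin{enumerate}
\item[(TN)] $E$ is totally null.
\item[(PI)] Every non-zero $h\in C(E)$ extends to some $f\in A$ with $\|f\|=\|h\|_\infty$ and $|f|<\|h\|_\infty$ on $X\setminus E$.
\item[(P)] $E$ is a peak set.
\item[(PPI)] For every finite $Z\subset\bB_d$, restriction is a quotient map from $A$ onto $A|_Z\oplus_\infty C(E)$.
\item[(I)] $A|_E=C(E)$, and each point of $E$ is totally null.
\end{enumerate}
These conditions imply the matrix versions of \emph{(PI)} and \emph{(PPI)}. If $\cH$ is unitarily invariant and has a non-empty totally null set, then the second half of \emph{(I)} is automatic.
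\end{thm}

\begin{proof}
By Theorem \ref{thm:pick_peak}, (TN) implies all the other conditions and the matrix versions. Clearly (PI) implies (P). For the remaining implications, let $\mu$ be a positive Henkin measure on $E$. It suffices to find a null sequence $(f_n)$ with $\int f_n\,d\mu\to\mu(E)$, since then $\mu=0$. Under (P), take the powers of a peak function. Under (PPI), take $f_n$ in the unit ball with $f_n=1-1/n$ on $E$ and $f_n=0$ on $Z_n=\{x_1,\ldots,x_n\}$.

Assume (I), and fix $n$. By Theorem \ref{thm:pick_peak}, for each $x\in E$ there is a function in the unit ball of $A$ that equals $1$ at $x$ and vanishes on $Z_n$. By compactness of $E$ and regularity of $\mu$, we can choose $h_1,\ldots,h_m$ among these functions, and disjoint compact sets $E_1,\ldots,E_m\subset E$, such that $|1-h_i|<1/n$ on $E_i$ and $\mu(E\setminus\bigcup_iE_i)<1/n$.

The open mapping theorem and Tietze's theorem give a constant $C$, depending only on $E$, and for each $\omega\in\{\pm1\}^m$ a function $g_\omega\in A$ with $\|g_\omega\|\le C$ and $g_\omega=\omega_i$ on $E_i$ for all $i$. Put $g_i=2^{-m}\sum_\omega\omega_ig_\omega$. Then $g_i=\delta_{ik}$ on $E_k$. By Bessel's inequality,
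\[
\sum_iM_{g_i}^*M_{g_i}\le C^2\qquad\text{and}\qquad\sum_iM_{g_i}M_{g_i}^*\le C^2.
\]
So $f_n=\sum_ig_ih_ig_i$ has norm at most $C^2$. It vanishes on $Z_n$ and equals $h_i$ on $E_i$. Thus $(f_n)$ is the required null sequence.

The last assertion holds because the unitary group acts transitively on the sphere.
\end{proof}

\section{Spaces without the duality property}\label{S:failure}

\subsection{Renormings of classical spaces}

\begin{proof}[Proof of Theorem \ref{thm:renorming}]
We have (iii) $\Rightarrow$ (i) by Theorem \ref{thm:explicit}(a), and (i) $\Rightarrow$ (ii) by Theorem \ref{thm:equivalence}. For the converses, note that the shift associated with $(\tilde a_n)$ is a contraction and is similar to $T$. By von Neumann's inequality, $A_1$ is the disc algebra with an equivalent norm.

(i) $\Rightarrow$ (iii) Suppose that $\Lambda_\ep$ is not scattered, and choose $(n_j)$ as in \eqref{eq:lacunary}. Then $(z^{n_j})$ is a null sequence in $A_1$. Given $k$, choose a translate $m+C_k\subset\Lambda_\ep$ with $m$ so large that $\tilde a_x/\tilde a_y\ge1/4$ for all $x,y\in m+C_k$. Let
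\[
\xi=2^{-k/2}\sum_{x\in m+C_k}v_x.
\]
This is a unit vector with $P_\ep\xi=\xi$. For $j\le k$, at least half of the points $x\in m+C_k$ satisfy $x+n_j\in m+C_k$. So \eqref{eq:shift} gives
\[
\langle T^{n_j}P_\ep\xi,\xi\rangle\ge\frac1{4c}\qquad(1\le j\le k).
\]
Hence every convex combination of the operators $T^{n_j}P_\ep$ has norm at least $1/(4c)$. By Mazur's theorem, they do not tend to zero weakly, and Theorem \ref{thm:exact} shows that (i) fails.

(ii) $\Rightarrow$ (i) Let $E\subset\bT$ be a non-empty compact set of Lebesgue measure zero. By the Rudin--Carleson theorem, some $g$ in the disc algebra peaks on $E$ with $\|g\|_\infty=1$. By Lemma \ref{lem:slice}, $(g(z_1)^n)$ is a null sequence in $A$. It equals $1$ on $E\be_1$, so this set is totally null. By (ii) it has a peak function $f$. The slice $h=f_{\be_1}$ peaks on $E$ and has norm $1$ in $A_1$.

We now work in $A_1^{**}$. Here $j$ is bounded below and is a weak-$*$ homeomorphism onto its range, so $j(J)=\kW_s$. A weak-$*$ cluster point $q_E$ of $(h^n)$ lies in $J$ and satisfies $j(q_E)=\chi_E$. It is therefore a contractive idempotent, hence a projection. Lebesgue measure is Henkin, so a totally singular measure that vanishes on all compact Lebesgue null sets is zero. Thus the $\chi_E$ span a weak-$*$ dense subspace of $\kW_s$, and the projections $q_E$ span a weak-$*$ dense subspace of $J$. It follows that $J$ is self-adjoint. Then $j|_J$ is an injective $*$-homomorphism between $C^*$-algebras, so it is isometric. Theorem \ref{thm:criterion} and Proposition \ref{prop:dimension} give (i).
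\end{proof}

\begin{cor}
Suppose that $\Lambda\subset\bN_0$ is not scattered, and let $\eta>0$. There is a unitarily invariant space on $\bB_d$ with $1\le a_n\le1+\eta$ for all $n$ and $a_n\le a_{n+1}$ for $n\notin\Lambda$ that fails the duality property. In this space, some non-empty compact totally null set is not a peak set.
\end{cor}

\begin{proof}
Choose $(n_j)$ as in \eqref{eq:lacunary} and translates $m_k+C_k\subset\Lambda$ with $m_k\ge1$. Infinitely many $m_k$ have the same parity; let $\Lambda'$ be the union of the corresponding translates. This set is not scattered and contains no two consecutive integers. Put $a_n=1+\eta$ for $n\in\Lambda'$ and $a_n=1$ otherwise. Then $a_n\le a_{n+1}$ for $n\notin\Lambda'$, and $\Lambda_\ep=\Lambda'$ for $\ep<\eta$. Apply Theorem \ref{thm:renorming} with $\tilde a_n=1$.
\end{proof}

\subsection{A space with no Lebesgue decomposition}

Let $\cH$ be as in Theorem \ref{thm:counter}, and put $\lambda=\theta^{-1/2}>1$. If $s(n)$ denotes the number of ones in the binary expansion of $n$, then $a_n=\lambda^{-2s(n)}$. Since $s$ is subadditive, \eqref{eq:shift} shows that $\|T^n\|=\lambda^{s(n)}$. In particular $T$ is bounded with spectral radius $1$, and $\|T^{2^k}\|=\lambda$ for all $k$. For a polynomial $f$ in one variable, put $\widehat f(n)=0$ for $n<0$. Then
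\begin{equation}\label{eq:entries}
\langle f(T)v_k,v_l\rangle=\lambda^{s(l)-s(k)}\widehat f(l-k),\qquad\text{so}\quad|\widehat f(n)|\le\lambda^{-s(n)}\|f\|.
\end{equation}
Choose positive integers $k_1<k_2<\cdots$ with
\begin{equation}\label{eq:gaps}
\sum_{l=2}^\infty3^l\lambda^{-(k_l-k_{l-1})}\le\frac12.
\end{equation}
Put $n_l=2^{k_l}$, and write $n_I=\sum_{l\in I}n_l$ for finite sets $I$.

\begin{lem}\label{lem:paley}
Every polynomial $f\in A_1$ satisfies $\big|\sum_l\widehat f(n_l)\big|\le4\|f\|$.
\end{lem}

\begin{proof}
Assume that $\|f\|\le1$, fix $N$ with $n_N>\deg f$, and let $t\in\bC$ with $|t|\le1/2$. For $1\le m\le N+1$ and $0\le r<n_m$, put
\[
\Phi(m,r)=\sum_{I\subset[m,N]}t^{|I|}\widehat f(r+n_I).
\]
We prove by downward induction on $m$ that
\begin{equation}\label{eq:induction}
|\Phi(m,r)|\le2\lambda^{-s(r)}.
\end{equation}
The lemma then follows from Cauchy's estimate for the coefficient of $t$ in $\Phi(1,0)$. For $m=N+1$, \eqref{eq:induction} follows from \eqref{eq:entries}.

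Let $m\le N$. Choose $\sigma,\tau\in\bC$ with $|\sigma|^2+|\tau|^2=1$ and $\lambda\sigma\ol\tau=t$, and put $t'=\lambda^{-1}\ol\sigma\tau$. For $0\le r<n_m$, consider the unit vector
\[
\xi_r=\sum_{I\subset[m,N]}\sigma^{N-m+1-|I|}\tau^{|I|}v_{r+n_I}.
\]
We expand $\langle f(T)\xi_0,\xi_r\rangle$ as a sum over pairs $(I,I')$, using \eqref{eq:entries} and $s(r+n_{I'})=s(r)+|I'|$. An index in $I'\setminus I$ contributes a factor $t$, and an index in $I\setminus I'$ contributes a factor $t'$. The two remaining possibilities for an index together contribute $|\sigma|^2+|\tau|^2=1$. Thus
\begin{equation}\label{eq:expansion}
\lambda^{-s(r)}\langle f(T)\xi_0,\xi_r\rangle=\sum_{I_+,I_-}t^{|I_+|}(t')^{|I_-|}\widehat f(r+n_{I_+}-n_{I_-}),
\end{equation}
where the sum runs over all pairs of disjoint subsets of $[m,N]$. The terms with $I_-=\emptyset$ add up to $\Phi(m,r)$.

Suppose that $I_-\ne\emptyset$, and let $i=\max I_-$. The argument of $\widehat f$ is negative unless $I_+$ has an element larger than $i$; let $l$ be the least such element. Group the terms according to $l$, $I_-$ and $I_+\cap[m,l]$. There are at most $3^l$ groups for each $l$. Each group adds up to $\Phi(l+1,r')$ times a factor of modulus at most $1$, where
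\[
r'=r+n_l-y,\qquad y=n_{I_-}-n_{I_+\cap[m,i)}.
\]
Here $y$ is a multiple of $n_m$, and $0<y<2n_{l-1}$. Writing
\[
n_l-y=(n_l-2n_{l-1})+(2n_{l-1}-y),
\]
we see that $s(n_l-y)\ge(k_l-k_{l-1}-1)+1$. Since $r<n_m$, it follows that $0\le r'<n_l$ and $s(r')\ge s(r)+k_l-k_{l-1}$. The inductive hypothesis, \eqref{eq:expansion} and \eqref{eq:gaps} now give
\[
|\Phi(m,r)|\le\lambda^{-s(r)}\Big(1+2\sum_{l\ge2}3^l\lambda^{-(k_l-k_{l-1})}\Big)\le2\lambda^{-s(r)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For $f\in A$, let $\widehat f(n)$ be the coefficient of $z_1^n$. By Lemmas \ref{lem:slice} and \ref{lem:paley}, the formula $\psi(f)=\sum_l\widehat f(n_l)$, defined on polynomials, extends to a functional $\psi\in A^*$. Since $\|z_1^{n_m}\|=\lambda$, the sequence $(z_1^{n_m})$ is a null sequence. Let $F\in J$ be one of its weak-$*$ cluster points. Then $F(\psi)=1$.

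For $l>m$ we have $s(n_l-n_m)=k_l-k_m\ge k_l-k_{l-1}$. So \eqref{eq:entries} shows that for all polynomials $f$, and hence for all $f\in A$,
\[
|\psi(z_1^{n_m}f)-f(0)|=\Big|\sum_{l>m}\widehat f(n_l-n_m)\Big|\le\ep_m\|f\|,
\]
where $\ep_m=\sum_{l>m}\lambda^{-(k_l-k_{l-1})}\to0$. Hence $|(z_1^{n_m}G)(\psi)|\le\ep_m\|G\|$ for $G\in J$. Letting $m\to\infty$, we obtain
\begin{equation}\label{eq:square}
(FG)(\psi)=0\qquad\text{for all }G\in J.
\end{equation}

If $\Mult(\cH)_*=\Hen(\cH)$ were an $L$-summand, then $J$ would be an $M$-summand, so $J=qA^{**}$ for a projection $q$. Taking $G=q$ in \eqref{eq:square} would give $F(\psi)=0$, a contradiction.

Finally, suppose that $\psi-\rho_\mu$ is Henkin for some $\mu\in M(X)$. Then \eqref{eq:square} says that $(j(F)j(G))(\mu)=0$ for all $G\in J$. By Proposition \ref{prop:band}, $q_s$ lies in the weak-$*$ closure of $j(J)$, and $j(F)q_s=j(F)$. Therefore $F(\psi)=j(F)(\mu)=0$, which is again a contradiction.
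\end{proof}

\end{document}
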